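# Hard Chiral Molecules of Prescribed Excluded Volume: A Proof of the Racemic-Scalemic Transition in an Isotropic Fluid.

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Kenney and Deiters proposed that molecular shape alone can drive a compressed fluid of enantiomers to an unbalanced, optically active state. This is proved here for rigid, freely rotating molecules made of finitely many fused hard spheres. The basis is a geometric theorem: up to measure zero, every compact, inverse-closed set of isometries of space is the set of relative placements at which two copies of some connected body overlap. Two consequences follow. First, the pressure of every repulsive, finite-range, isometry-invariant pair interaction is a limit of pressures of fused-sphere molecules. In particular, the Kenney-Deiters equation for the enantiomeric excess is asymptotically exact along a sequence of molecules. Second, there are individual molecules whose fluid is racemic at low activity and has two coexisting, mirror-image phases over an arbitrarily wide interval of higher activities. These phases are homogeneous and isotropic, with exponentially decaying correlations. Their enantiomeric excess can be arbitrarily close to one while their packing fraction is arbitrarily small.

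[Keywords: chirality, hard bodies, excluded volume, demixing, Gibbs states.]

## 1. Introduction.

An isotropic fluid of chiral molecules rotates polarized light when one enantiomer outnumbers the other, that is, when it is scalemic rather than racemic. Kenney and Deiters [1] argued that hard-core repulsion suffices to produce such an imbalance at equilibrium. A one-term expansion of the excess volume led them to the condition

$$\ln\frac{x_D}{x_L}=Q\,(x_D-x_L)\tag{1}$$

on the mole fractions, which has scalemic roots when $Q>2$. They estimated the driving force from an approximate equation of state with an adjustable chirality parameter, and from simulated excess volumes. Neither method establishes that any hard body undergoes the transition.

Here the transition is derived from the exact partition function. Positions and orientations are continuous, and the only interaction is that molecules may not intersect.

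### 1.1 Historical background.

Later simulations of a hard tetrahedral model found nearly the same equation of state for the racemate and the pure enantiomer [2]. Liquid-liquid separation of enantiomers has been observed in experiments [3]. It also occurs in simulations whose potential explicitly favours homochiral pairs [4, 5].

The closest rigorous results are of two kinds. Ruelle [6] proved demixing in the Widom-Rowlinson model [7], where unlike particles exclude one another and like particles do not interact; extensions are given in [8, 9]. There the exclusion rule is postulated, and is not derived from a shape. He [10] proved crystallization for a large class of polyominoes and their chiral mixtures. There the exclusion is geometric, but positions and orientations are discrete and the phases are solids. For hard spheres, a phase transition was recently proved in the hyperbolic plane, and the Euclidean problem is described there as open [11]. No proof of fluid-fluid separation of hard enantiomers appears to have been published.

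Several methods below are borrowed:

- Lemma 1 is a finite form of the "Venetian blind" construction underlying the theorems of Davies and Falconer [12, 13].
- Lemma 3 follows the strategy of Haight's sets with many differences and few sums [14, 15]. Related thinning arguments appear in [16].
- Section 3 is a classical long-range limit [7, 17], with a proof included for completeness.
- Section 5 uses Pirogov-Sinai theory [18–20] and the two-sample exchange of van den Berg and Steif [21].

The new results are Theorems 1, 2 and 3.

### 1.2 The organization of this paper.

After the definitions of section 2, the argument has three parts:

1. Equation (1) is obtained as an exact limit for a weak repulsion between unlike molecules (section 3).
2. Molecules are constructed which reproduce any prescribed exclusion rule (Theorem 1), and hence the thermodynamics of any repulsion, including that of section 3 (Theorem 2).
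3. For a fixed molecule, two isotropic scalemic fluids are shown to coexist (Theorem 3). The contour estimate needed for this is proved in Appendix I.

## 2. Molecular chirality and the overlap set.

Let $G$ be the group of isometries $g=(R,t)$ of $\mathbb R^3$, where $gx=Rx+t$. Write $G_\pm$ for the parts with $\det R=\pm1$. Let $dm=dR\,dt$ be Haar measure, with $dR$ of mass one on each component of $O(3)$. This measure is invariant under left and right multiplication and under $g\mapsto g^{-1}$. A set $M\subset G$ is *symmetric* if $M^{-1}=M$.

A *fused-sphere molecule* is a connected union $K$ of finitely many closed balls of equal radius. The placement $gK$ has *centre* $t$. It is the D enantiomer if $g\in G_+$ and the L enantiomer if $g\in G_-$. Define

$$O(A,B)=\{g: gA\cap B\neq\emptyset\},\qquad O(K)=O(K,K).\tag{2}$$

The placements $gK$ and $g'K$ overlap exactly when $g^{-1}g'\in O(K)$. For compact $K$, the *overlap set* $O(K)$ is compact and symmetric. The second virial coefficients are

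$$B_{DD}=\tfrac12 m(O(K)\cap G_+),\qquad B_{DL}=\tfrac12 m(O(K)\cap G_-).\tag{3}$$

They coincide for an achiral body. They also coincide for every convex body, because the kinematic formula [22] gives both as $\tilde V+\tilde R\tilde S$, and volume, mean radius and area are unchanged by reflection. The chiral excess term assigned to convex bodies in equations (47)–(48) of [1] therefore vanishes. Discrimination at this order requires non-convex molecules.

More generally, a *repulsion* of range $\ell$ is a measurable function $f:G\to[0,1]$ with $f(g^{-1})=f(g)$ and $f=0$ for $|t|>\ell$. A pair has Boltzmann factor $1-f(g^{-1}g')$. A hard body corresponds to $f=\mathbf 1_{O(K)}$. With activity $z(g)=z_D$ on $G_+$ and $z(g)=z_L$ on $G_-$, the partition function for centres in a cube of side $b$ is

$$\Xi_b=\sum_{n\ge0}\frac1{n!}\int\prod_{i<j}\bigl(1-f(g_i^{-1}g_j)\bigr)\prod_i z(g_i)\,dm(g_i).\tag{4}$$

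The reduced pressure $\Pi=p/k_BT=\lim b^{-3}\ln\Xi_b$ is convex in $(\ln z_D,\ln z_L)$. Discarding interactions between subcubes gives $\Pi\le b^{-3}\ln\Xi_b$. Separating subcubes by empty corridors gives $\Pi\ge(b+\ell)^{-3}\ln\Xi_b$. Since $0\le\ln\Xi_b\le(z_D+z_L)b^3$,

$$0\le b^{-3}\ln\Xi_b-\Pi\le 3(z_D+z_L)\,\ell/b.\tag{5}$$

A law for a configuration of hard molecules is *Gibbs in* a bounded region if it has the following property. Given the molecules centred outside, those centred inside form a Poisson process of intensity $z\,dm$, conditioned on no overlap involving an inside molecule. A *Gibbs state* is Gibbs in every bounded region. Two standard consequences will be used.

* *Insertion.* The density at $g$ equals $z(g)$ times the probability that $gK$ overlaps no molecule. Likewise, the $k$-point correlation functions are at most $\prod z(g_i)$.
* *Tangency.* The densities $(\rho_D,\rho_L)$ of a translation-invariant Gibbs state form a subgradient of $\Pi$ in the variables $(\ln z_D,\ln z_L)$. Indeed, if $N$ is the pair of molecule numbers in a cube, the mean of $e^{v\cdot N}$ is at most $\Xi_b(ze^v)/\Xi_{b-2\ell}(z)$. Jensen's inequality then gives $v\cdot\rho\le\Pi(ze^v)-\Pi(z)$.

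Equilibrium under the conversion $D\rightleftarrows L$ means $z_D=z_L$.

## 3. The thermodynamic argument as an exact limit.

### 3.1 The limiting pressure.

Fix $a>0$. For large $\ell$, let $f_\ell$ equal $\alpha=3a/(4\pi\ell^3)$ on $\{g\in G_-:|t|\le\ell\}$, and zero elsewhere.

**Proposition 1.** *As $\ell\to\infty$, the pressure of $f_\ell$ converges to*

$$\Pi_a=\max_{\rho_D,\rho_L\ge0}\Psi,\qquad \Psi=\sum_{i=D,L}\rho_i\Bigl(1+\ln\frac{z_i}{\rho_i}\Bigr)-a\rho_D\rho_L.\tag{6}$$

*Proof.* Maximizing over $\rho_L$ gives $\Pi_a=\max\psi_a$, where
$$\psi_a(\rho)=\rho\,(1+\ln(z_D/\rho))+z_Le^{-a\rho}.$$
Integrating out the L particles in a cube $\Lambda$ gives
$$\Xi=\sum_n\frac{z_D^n}{n!}\int_{\Lambda^n}\exp\Bigl(z_L\int_\Lambda(1-\alpha)^{N(y)}dy\Bigr)dx_1\cdots dx_n,$$
where $N(y)$ counts the $x_i$ within distance $\ell$ of $y$.

For the lower bound, write this as an expectation over a Poisson process of density $\rho$. Under that process $(1-\alpha)^{N(y)}$ has mean at least $e^{-a\rho}$. Jensen's inequality yields $\Pi\ge\psi_a(\rho)$.

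For the upper bound, divide space into cubes of side $b=\sqrt\ell$, with occupation numbers $n_i$. Let $k$ be the number of cubes all of whose points are within $\ell$ of all points of a given cube. Then $a'=\alpha kb^3\to a$. Summing over these $k$ cubes and using convexity,
$$(1-\alpha)^{N(y)}\le e^{-\alpha\sum n_i}\le k^{-1}\sum e^{-a'n_i/b^3}.$$
After integration over $y$ the cubes decouple, apart from a surface term. Hence
$$\Pi\le b^{-3}\ln\sum_n\frac{(z_Db^3)^n}{n!}\exp\bigl(z_Lb^3e^{-a'n/b^3}\bigr).$$
Since $n!\ge(n/e)^n$, each term is at most $\exp(b^3\max\psi_{a'})$. For $n\ge e^2z_Db^3$, each term is at most $e^{-n}$ times that bound. Thus
$$\Pi\le\max\psi_{a'}+b^{-3}\ln(e^2z_Db^3+3),$$
and the right side tends to $\Pi_a$. ∎

### 3.2 The racemic and scalemic solutions.

Put $z_D=z_L=z$ and $\rho=\rho_D+\rho_L$. The maxima of $\Psi$ are interior, and satisfy
$$\ln\rho_D+a\rho_L=\ln z=\ln\rho_L+a\rho_D,\qquad \Pi_a=\rho+a\rho_D\rho_L.$$
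Subtraction gives equation (1) with $Q=a\rho$. Writing $2u=\ln(\rho_D/\rho_L)$, the stationary points with $\rho_D>\rho_L$ are

$$x_D-x_L=\tanh u,\qquad Q=2u\coth u,\qquad \ln(az)=u\coth u+\ln\frac{u}{\sinh u}\qquad(u>0).\tag{7}$$

The last expression has derivative $1/u-u/\sinh^2u>0$, and increases from $1$ to $\infty$. A scalemic pair of stationary points therefore exists exactly when $az>e$, and it is unique.

The racemic stationary point obeys $(Q/2)e^{Q/2}=az$. At that point, the second derivative of $\Psi$ in $x_D$ at fixed $\rho$ is $\rho(2Q-4)$, which is positive when $az>e$.

Consequently the maximizer is racemic for $az\le e$. For $az>e$ the maximizers are (7) and its mirror image. The threshold is $Q=2$, at pressure $p=3k_BT/a$.

## 4. The construction of molecules with prescribed excluded volume.

**Theorem 1.** *Let $U\subset\mathbb R^3$ be bounded, open and convex, and let $M\subset O(U)$ be nonempty, compact and symmetric.*

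*(a) There is a compact connected set $K_*\subset U$ with $M\subset O(K_*)$ and $m(O(K_*)\setminus M)=0$.*

*(b) For every $\varepsilon>0$ there is a fused-sphere molecule $K\subset U$ with $M\subset O(K)$ and $m(O(K)\setminus M)\le\varepsilon$.*

Every compact $M$ lies in $O(U)$ for a large enough ball $U$. Up to null sets, compactness and symmetry are thus the only restrictions on an overlap set.

The proof first builds pairs of pieces which collide essentially only at placements in $M$. It then thins the pieces until different pairs almost never collide, and finally joins them.

For $S\subset\mathbb R^3\times\mathbb R^3$, put
$$H(S)=\{g: gx=y\text{ for some }(x,y)\in S\},$$
so that $O(A,B)=H(A\times B)$. The set $H(S)$ is open if $S$ is open, and compact if $S$ is compact. If compact sets $S_n$ decrease to $S$, then $H(S_n)$ decreases to $H(S)$. A sufficiently slight thickening of a compact $S$ therefore adds arbitrarily little to the measure of $H(S)$.

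### 4.1 Pieces which collide at selected placements.

Let $p_\lambda(s,u)=u-\lambda s$ on $\mathbb R^2$.

**Lemma 1.** *Let $J$ be a compact interval, $c<c'$ and $\delta>0$. There is a compact set $E$, lying within distance $\delta$ of $\{0\}\times J$, such that $p_\lambda(E)\supset J$ for $\lambda\le c$, and $p_\lambda(E)$ has length at most $\delta$ for $c'\le\lambda\le1$.*

*Proof.* Put $L=|J|/(c'-c)$, $h=\delta/(2L)$ and $\mu_k=c'+kh$.

Cut $\{0\}\times J$ into short pieces. Replace each piece, of length $j$, by a segment which starts at its lower end, has slope $\mu_0$, and extends $j/(c'-c)$ to the right. The union $E_0$ satisfies $p_\lambda(E_0)\supset J$ for $\lambda\le c$.

Obtain $E_{k+1}$ by cutting the segments of $E_k$ into short pieces and raising each slope to $\mu_{k+1}$, keeping the left endpoint and horizontal extent of each piece. For $\lambda\le c$, the image of each piece only grows. Stop at the first $n$ with $\mu_n\ge1$, and put $E=E_n$.

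The total horizontal extent is always $L$. Hence $p_\lambda(E_k)$ has length at most $Lh=\delta/2$ whenever $\mu_k\le\lambda\le\mu_k+h$. Since $E_k$ has finitely many segments, it has an open neighbourhood whose images have length at most $\delta$ for all these $\lambda$.

Make the cuts so fine that each new set lies in all the neighbourhoods already chosen, and within $\delta$ of $\{0\}\times J$. ∎

**Lemma 2.** *Let $U$ be bounded and open, $M\subset O(U)$ compact, and $\varepsilon>0$. There are finitely many pairs of open balls $A_i,B_i$ with closures in $U$, and compact sets $M_i\subset O(A_i,B_i)$ covering $M$, such that*
$$m\Bigl(\bigcup_iO(A_i,B_i)\setminus M\Bigr)<\varepsilon.$$

*Proof. Step 1: one matrix entry.* Let $\lambda(R)=\pm R_{ij}$ and $c<c'$. Suppose that $\Omega\subset U\times U$ is open, $N\subset H(\Omega)$ is compact, and $\lambda\le c$ on $N$. The claim is that $\Omega$ has an open subset $\Omega'$ with $N\subset H(\Omega')$ and with $m(H(\Omega')\cap\{\lambda\ge c'\})$ arbitrarily small.

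By compactness, $N$ is covered by finitely many sets $\{g:gx_0\in T\}$, where $T$ is a closed coordinate cube whose concentric double satisfies $\{x_0\}\times2T\subset\Omega$. It suffices to treat one of these sets. Apply Lemma 1 to the $i$-th coordinate interval $J$ of $T$, and put
$$S=\{(x_0\pm se_j,\;y):\ (s,y_i)\in E,\ y\in 2T\},$$
with the same sign as in $\lambda$. For small $\delta$ this is a compact subset of $\Omega$.

The point $g(x_0\pm se_j)$ lies at distance $|s|\le\delta$ from $gx_0$, and its $i$-th coordinate is $(gx_0)_i+\lambda(R)s$. So $gx_0\in T$ and $\lambda(R)\le c$ together imply $g\in H(S)$.

Conversely, $g\in H(S)$ forces $(gx_0)_i\in p_{\lambda(R)}(E)$, with $gx_0$ within $\delta$ of $2T$. Integration over $t$ at fixed $R$ bounds $m(H(S)\cap\{\lambda\ge c'\})$ by a constant times $\delta$. A slight thickening of $S$ proves the claim.

*Step 2: all entries.* Choose an open $V\supset M$ with $m(V\setminus M)<\varepsilon/2$. Given $g_0=(R_0,t_0)\in M$, choose $(x_0,y_0)\in U\times U$ with $g_0x_0=y_0$.

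Since $t=y-Rx$ whenever $gx=y$, there are an open neighbourhood $\Omega\subset U\times U$ of $(x_0,y_0)$ and an $\eta>0$ such that every $g\in H(\Omega)$ with $\|R-R_0\|<2\eta$ belongs to $V$. Here $\|\cdot\|$ is the largest absolute value of an entry. Take a compact neighbourhood $N\subset H(\Omega)$ of $g_0$ on which $\|R-R_0\|\le\eta$. Finitely many such $N$ cover $M$.

For each of them, apply Step 1 successively to the eighteen functions $\pm R_{ij}$, with $c=\lambda(R_0)+\eta$ and $c'=c+\eta$. The union $\Omega''$ of the resulting open sets can thus be made to satisfy $M\subset H(\Omega'')$ and $m(H(\Omega'')\setminus V)<\varepsilon/2$.

Every $g\in M$ has a compact neighbourhood inside some $O(A,B)$, where $A\times B$ is a product of balls with closure in $\Omega''$. A finite subcover completes the proof. ∎

### 4.2 The removal of unwanted collisions.

**Lemma 3.** *Let $A_i,B_i$ $(1\le i\le n)$ be bounded open sets, let $M_i\subset O(A_i,B_i)$ be compact, and let $\varepsilon>0$. The $2n$ sets can be replaced by open subsets so that:*

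* *$M_i\subset O(A_i,B_i)$ still holds for each $i$;*
* *$m(O(X,Y))<\varepsilon$ for every ordered pair $(X,Y)$ from the list, including $X=Y$, other than the pairs $(A_i,B_i)$ and $(B_i,A_i)$;*
* *each set is covered by finitely many balls whose radii sum to less than $\varepsilon$.*

*Proof.* The open sets $O(\{x\},B_i)$, $x\in A_i$, cover $M_i$. Hence $M_i\subset O(F,B_i)$ for a finite set $F\subset A_i$. The set $A_i$ may therefore be replaced by the $r$-neighbourhood of $F$, for any sufficiently small $r$, without losing the first property. The same operation is available for $B_i$ with $A_i$ held fixed.

Take an unwanted pair $(X,Y)$. Either $X=Y$, or the two sets have different indices. The operation can thus be applied to both with a common radius $r$. Suppose they become unions of $k$ and $k'$ balls. For each $R$, the overlapping translations form the set $Y-RX$, so
$$m(O(X,Y))\le 2kk'\cdot\tfrac{4\pi}{3}(2r)^3.$$
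The numbers $k,k'$ do not depend on $r$. Choose $r$ so that this bound, $kr$ and $k'r$ are all less than $\varepsilon$.

Treat the unwanted pairs one after another. The sets only shrink, so all earlier upper bounds persist. ∎

*Proof of Theorem 1.* Apply Lemmas 2 and 3, and let $U_1$ be the union of the resulting sets. Then $\overline{U_1}\subset U$ and $M\subset O(U_1)$. Since $O(B_i,A_i)=O(A_i,B_i)^{-1}$ and $M$ is symmetric, $m(O(U_1)\setminus M)$ can be made arbitrarily small.

The lemmas do not use convexity, so this step can be repeated inside $U_1$. It gives open sets $U_k$ with
$$\overline{U_{k+1}}\subset U_k,\qquad M\subset O(U_k),\qquad m(O(U_k)\setminus M)<1/k,$$
each covered by balls whose radii sum to less than $1/k$. The compact set $K_0=\bigcap\overline{U_k}$ satisfies $M\subset O(K_0)$ and $m(O(K_0)\setminus M)=0$.

To connect $K_0$, let $F_0$ be one of its points, and for $k\ge1$ let $F_k$ be a finite $2^{-k}$-dense subset of it. Join each point of $F_{k+1}$ by a segment to a nearest point of $F_k$. The union of these segments is connected. Its closure $K_*$ consists of $K_0$ and the countably many segments, and lies in $U$ by convexity.

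For segments $I,I'$ and any $R$, the set $I'-RI$ is planar and has zero volume. The set $K_0-RI$ also has zero volume, since it is covered by tubes of total volume at most $\sum\pi r_i^2(|I|+2r_i)$ with $\sum r_i$ arbitrarily small. Hence $O(I,I')$, $O(I,K_0)$ and its inverse $O(K_0,I)$ are null. This proves (a).

For (b), cover $K_*$ by finitely many closed balls of radius $r$ centred in $K_*$. Their union is connected and lies within distance $r$ of $K_*$. For small $r$ it has the required properties. ∎

### 4.3 The thermodynamic functions of fused-sphere molecules.

**Theorem 2.** *(a) For every repulsion $f$ there is a sequence of fused-sphere molecules whose pressures converge to that of $f$, locally uniformly in $z_D,z_L>0$.*

*(b) For every $a>0$ there is a sequence of fused-sphere molecules $K_n$ whose pressures converge locally uniformly to $\Pi_a$. Take any translation-invariant Gibbs states of these molecules at $z_D>z_L=z$. Let $n\to\infty$, and then $z_D\downarrow z$. All limit points of the densities are given by the racemic solution if $az\le e$, and by (7) if $az>e$.*

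*Proof.* (a) Consider repulsions $f_n$ of a common range such that, with the centres in any fixed cube,

$$\sup_{|v|,|v'|\le1}\Bigl|\iint(f_n-f)(g^{-1}g')\,v(g)\,v'(g')\,dm(g)\,dm(g')\Bigr|\to0.\tag{8}$$

Their pressures converge, by the counting argument familiar from graph limits [23]. In each term of (4), replace the factors $1-f_n$ by $1-f$ one at a time. With the other variables fixed, each change has the form (8). Dominated convergence gives convergence of $\Xi_b$, and (5) gives convergence of $\Pi$. Convexity makes the convergence locally uniform.

It remains to approximate $f$ in the seminorms (8). These are controlled by the $L^1(m)$ norm, so one may assume that $f$ takes finitely many values. With $\operatorname{frac}$ denoting the fractional part, put
$$M_n=\{g:\operatorname{frac}(n|t|)<f(g)\}.$$
This set is symmetric. On a level set $S=\{f=c\}$, the difference $\mathbf 1_{M_n}-f$ equals
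$$h_n(|t|)=\bigl(\mathbf 1\{\operatorname{frac}(n|t|)<c\}-c\bigr)\mathbf 1\{|t|\le\ell\}.$$

The three-dimensional Fourier transform of $h_n$ is
$$4\pi|k|^{-1}\int_0^\ell h_n(r)\,r\sin(|k|r)\,dr.$$
It is at most $2\pi\ell^2/|k|$ in modulus. It also tends to zero uniformly for bounded $k$, because $h_n\to0$ weakly. By Plancherel's theorem, convolution with $h_n$ tends to zero in $L^2$ operator norm.

Approximate $\mathbf 1_S(g^{-1}g')$ in $L^1$ by a finite linear combination of products of indicators in $g$ and in $g'$, and integrate out the orientations. This proves (8) for $f_n=\mathbf 1_{M_n}$.

Finally, approximate $M_n$ in measure by a nonempty compact symmetric subset of $\{|t|\le\ell\}$. Apply Theorem 1(b), with $U$ the ball of diameter $\ell+1$ about the origin.

(b) Part (a), Proposition 1 and a diagonal choice give the molecules $K_n$. By tangency, every limit point of the densities is a subgradient of $\Pi_a$. Since $\Psi$ is affine in $(\ln z_D,\ln z_L)$, such a subgradient lies in the convex hull of the maximizers of $\Psi$.

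When $z_D>z_L$, every maximizer has $\rho_D\ge\rho_L$, since otherwise exchanging the densities would increase $\Psi$. As $z_D\downarrow z$, the maximizers therefore converge to the only maximizer at $(z,z)$ with $\rho_D\ge\rho_L$. That maximizer was found in section 3.2. ∎

## 5. The racemic-scalemic transition of a fixed molecule.

A singularity of a limiting pressure need not be present in any member of the sequence. The transition of an individual molecule requires a separate argument.

Let $U$ be the open ball of radius $5/2$ about the origin, so that $O(U)=\{|t|<5\}$. Put $M_0=\{g\in G_-:|t|\le4\}$. For each $\varepsilon>0$, Theorem 1 provides a fused-sphere molecule with

$$K\subset U,\qquad M_0\subset O(K),\qquad m(O(K)\setminus M_0)\le\varepsilon.\tag{9}$$

Unlike molecules with centres within distance 4 always overlap. All other overlaps will be called *accidental*. By (3), $B_{DL}/B_{DD}\ge256\pi/(3\varepsilon)$, so $K$ is chiral for small $\varepsilon$. The volume of $K$ is at most $\varepsilon$, since $K-RK$ contains a translate of $K$ for each $R$.

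**Theorem 3.** *For every $\delta\in(0,\frac12)$ there is $\theta_0>0$ with the following property. Let $K$ satisfy (9), let $z_D=z_L=z$, and suppose that*
$$\theta:=2e^{-z}+2\varepsilon z^2\le\theta_0.$$
*Then there are Gibbs states $\nu_D$ and $\nu_L$, mirror images of one another, such that:*

*(i) in $\nu_D$, the densities obey $(1-\delta)z\le\rho_D\le z$ and $\rho_L\le\delta z$;*

*(ii) both states are invariant under all translations and proper rotations;*

*(iii) if $|F|,|F'|\le1$ depend on the molecules centred in bounded sets $X,X'$ at distance $d$, then in either state*
$$|\nu(FF')-\nu(F)\nu(F')|\le CN_Xe^{-d}.$$

*Here $C$ is an absolute constant, and $N_X$ is the number of unit lattice cubes meeting $X$. If instead $z<1/(256\pi/3+\varepsilon)$, the Gibbs state is unique, and hence racemic.*

Coexistence thus holds for $z_0\le z\le c\,\varepsilon^{-1/2}$, where $z_0$ and $c$ depend only on $\delta$. The enantiomeric excess is at least $1-2\delta$, and the packing fraction is at most $2z\varepsilon$.

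By tangency, $\Pi$ has a kink across the line $z_D=z_L$. Its Legendre transform, the Helmholtz free energy density, is affine between the densities of the two states. The racemic composition at their midpoint therefore lies in a two-phase region, which describes the case of molecules that cannot interconvert.

Below, $\theta$ is assumed small, and $C$ denotes absolute constants.

### 5.1 Cells and boundary conditions.

Divide space into unit lattice cubes, called *cells*, and measure distances between their indices in the maximum norm. Cells at distance one *touch*, and connectedness of sets of cells refers to touching. Overlapping molecules lie in cells at distance at most 5.

Points in equal or touching cells are less than 4 apart. Each cell therefore has a sign $\sigma_x$: it is $+$ if the cell contains D centres, $-$ if it contains L centres, and $0$ if it is empty. A $+$ cell never touches a $-$ cell.

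The *outer layer* of a finite connected set of cells consists of its cells which touch the infinite component of its complement. The outer layer is connected [20, 24] and has the same bounding box as the set. At most $C^k$ connected sets of $k$ cells have a given cell in their bounding box.

Let $\Lambda$ be a finite set of cells with connected complement. Let $\Lambda^\circ$ consist of the cells at distance more than 11 from that complement. Define a law $\nu^+_\Lambda$ by first filling the cells independently:

* each cell of $\Lambda^\circ$ receives a Poisson process of intensity $z\,dm$;
* each other cell receives a Poisson process of D molecules only, of the same intensity, conditioned to be nonempty.

Then condition on no overlap involving a molecule centred in $\Lambda^\circ$. This law is Gibbs in $\Lambda^\circ$. Define $\nu_\Lambda^-$ in the same way with L in place of D.

**Lemma 4.** *There is $q=q(\theta)$, tending to zero with $\theta$, such that for every such $\Lambda$ and every finite set $S$ of cells,*
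$$\nu^\pm_\Lambda(\text{all cells of }S\text{ are empty})\le q^{|S|}.$$

The proof is in Appendix I. The usual Peierls argument is unavailable, because replacing each molecule by its mirror image in place can create accidental overlaps. The symmetry between the two hands also reflects positions.

### 5.2 The comparison of two independent samples.

Let $\nu,\nu'$ be Gibbs in a common region $\Delta$, and let $\omega,\omega'$ be independent samples from them. *Link* a molecule of $\omega$ to a molecule of $\omega'$ if they overlap. Let $\pi_n$ be the probability that a chain of links leads from a centre in $X$ to a centre at distance at least $n$ from $X$. Assume that $\Delta$ contains the $(n+5)$-neighbourhood of $X$.

Condition on both samples outside $\Delta$, and on their union inside $\Delta$. All admissible assignments of the inside molecules to the two samples are then equally likely. If no such chain exists, exchange between the samples all molecules connected to those centred in $X$. This is a bijection of the admissible assignments. It exchanges the samples on $X$, and changes nothing at distance $n$ or more.

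Let $|F|\le1$ depend on the molecules centred in $X$, and let $|F'|\le1$ depend on those at distance at least $n$ from $X$. The exchange reverses the sign of $(F(\omega)-F(\omega'))F'(\omega)$. Taking first $F'=1$, and then $\nu'=\nu$, gives respectively

$$|\nu(F)-\nu'(F)|\le2\pi_n,\qquad |\nu(FF')-\nu(F)\nu(F')|\le2\pi_n.\tag{10}$$

**Lemma 5.** *Let $\nu=\nu^+_\Lambda$, and let $\nu'$ be the image of $\nu^+_{\Lambda'}$ under any proper motion. Then $\pi_n\le CN_Xe^{-n}$.*

*Proof.* Assume $n\ge1$. A *droplet* of either sample is the union of the closed cells of a maximal connected set of cells whose sign is not $+$. For $\omega'$, the moved grid is used. Droplets are bounded. Every boundary point of a droplet belongs to a closed empty cell, since $+$ and $-$ cells do not touch.

Take a chain, stopped when it first reaches distance $n$. All its centres lie in $\Delta$. Assign a set to each of its links:

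* if the link involves an L molecule, take the closed 5-neighbourhood of that molecule's droplet;
* otherwise the link is an accidental D-D overlap; take the closed ball of radius 5 about its centre in $\omega$.

Each set contains both centres of its link. Their union $Y$ is therefore compact and connected, meets $X$, and has diameter at least $n$.

Call a closed cell of the original grid *bad* if it is within Euclidean distance 5 of an empty cell of $\omega$, of an empty cell of $\omega'$, or of the $\omega$-centre of a D-D link in $\Delta$. Every closed cell meeting the boundary of $Y$ is bad. The outer layer of the set of closed cells meeting $Y$ is thus a connected set of at least $n/2$ bad cells. Its bounding box meets $X$.

Consider $j$ given cells at mutual distances at least 40. By Lemma 4, the probability that all are bad for the first reason is at most $(Cq)^j$. The same holds for the second reason. The third reason requires $j$ disjoint links. By the insertion bound and (9), this has probability at most $(C\varepsilon z^2)^j$.

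Among any $k$ cells, at least $k/40^3$ are separated in this way. If these are all bad, at least a third of them share a reason. A union bound over subsets shows that $k$ given cells are all bad with probability at most $\zeta^k$, where $\zeta\to0$ as $\theta\to0$. Hence
$$\pi_n\le CN_X\sum_{k\ge n/2}(C\zeta)^k\le CN_Xe^{-n}.\qquad∎$$

### 5.3 Proof of Theorem 3.

Let $\Lambda$ increase through cubes centred at the origin. By (10) and Lemma 5, the laws $\nu_\Lambda^+$ are Cauchy in total variation on every bounded region. Their limit $\nu_D$ is a Gibbs state, because the interaction has finite range. Let $\nu_L$ be its image under $x\mapsto-x$.

Comparing $\nu^+_\Lambda$ with its image under a fixed proper motion proves (ii). The second inequality of (10) passes to the limit and proves (iii).

A cell whose sign is not $+$ lies in a droplet, and the outer layer of that droplet consists of empty cells. By Lemma 4 this has probability at most $\delta'=\sum_{k\ge1}(Cq)^k$, which tends to zero with $\theta$.

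An L molecule cannot be inserted into a $+$ cell, so $\rho_L\le\delta'z$. Insertion of a D molecule can fail only if one of $11^3$ nearby cells is $-$, or through an accidental overlap. The latter has probability at most $\varepsilon z\le\theta$. Thus
$$z(1-11^3\delta'-\theta)\le\rho_D\le z,$$
which proves (i).

Finally, suppose $z<1/(256\pi/3+\varepsilon)$, so that $z\,m(O(K))<1$. Sample any two Gibbs states independently. By the insertion bound, the expected number of self-avoiding chains of $k$ links starting in $X$ is at most $4z\operatorname{vol}(X)\,(z\,m(O(K)))^k$. Links are shorter than 5, so $\pi_n\to0$. By (10), the two states coincide. ∎

## 6. Discussion.

The sections above establish three facts about hard enantiomers.

- Rigid shape places essentially no restriction on pair exclusion. For example, Theorem 1(a) applied to $M_0$ gives a connected body, of zero volume, whose enantiomeric mixture is exactly the Widom-Rowlinson model.
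- Equation (1), with threshold $Q=2$, is an exact limiting law for fused-sphere molecules. In this limit $Q=a\rho$, which replaces the pressure integral of a truncated excess volume used in [1].
- A fixed molecule of positive volume can break mirror symmetry while retaining every translational and proper rotational symmetry. The transition is not pre-empted by freezing or by orientational order, and it does not require a high packing fraction.

The results have definite limits. The molecules are highly ramified and contain a very large number of spheres, and the constants are far from optimal. Nothing is proved about small molecules such as CHFClI, or about demixing of convex bodies. For a fixed molecule the threshold is bracketed but not located, and activities beyond order $\varepsilon^{-1/2}$ are not treated. As usual, the equilibrium ensemble counts all non-overlapping configurations, and no claim is made about their kinetic accessibility.

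Within these limits, the central proposal of [1] is confirmed: excluded volume alone can make an isotropic equilibrium fluid scalemic.

## Appendix I. Concerning the probability of empty cells.

This appendix proves Lemma 4. Accidental overlaps are absorbed into signed contour weights, and spatial inversion is used to show that both phases are stable.

**I.1 The expansion.** Let $\chi_x$ indicate that no molecule in cell $x$ has an unlike molecule within distance 4. Let $\beta_x$ indicate that some molecule in cell $x$ has an accidental overlap. Both depend only on cells within distance 5 of $x$. The conditioning which defines $\nu_\Lambda^\pm$ is by the factor
$$\prod_x\chi_x\prod_{x\in\Lambda^\circ}(1-\beta_x).$$
Expand the second product, and call $x$ *marked* when the term $-\beta_x$ is chosen.

Before conditioning, the signs $+,-,0$ of a cell of $\Lambda^\circ$ have relative weights $1,1,\kappa$, where $\kappa=1/(e^z-1)\le\theta$. A configuration $s$ of signs and marks thus has weight
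$$W(s)=\kappa^{\#\text{empty cells}}\;\mathbb E_\sigma\Bigl[\prod_x\chi_x\prod_{x\text{ marked}}(-\beta_x)\Bigr].$$
Under $\mathbb E_\sigma$ the cells are independent. An occupied cell holds a Poisson process of the prescribed hand, conditioned to be nonempty. The pair density is at most $z^2/(1-e^{-z})^2\le2z^2$, so
$$\mathbb E_\sigma\beta_x\le2\varepsilon z^2\le\theta.$$

Let $Z^\pm(\Lambda)$ be the sum of $W(s)$ over configurations which are $\pm$ and unmarked outside $\Lambda^\circ$. It is a positive multiple of the normalization of $\nu^\pm_\Lambda$. It is positive, since $\Lambda^\circ$ may be empty. Restricting the sum to configurations in which $S$ is empty gives $Z^\pm(\Lambda)\,\nu^\pm_\Lambda(S\text{ empty})$.

**I.2 Contours.** A cell is *correct* if all cells within distance 10 of it are unmarked and share one nonzero sign. A *contour* $\gamma$ is a connected component of the incorrect cells, called its support, together with the restriction of $s$ to it. Write $|\gamma|$ for the number of its cells.

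The factor of a cell $x$ in the expectation can differ from one only if $x$ is marked or has a cell of opposite sign within distance 5. In either case every cell within distance 5 of $x$ is incorrect, so the factor depends on a single support. Empty cells are also incorrect. Independence therefore gives $W(s)=\prod_\gamma W(\gamma)$, where $W(\gamma)$ depends on $\gamma$ alone.

If the weight is nonzero, opposite signs do not touch. Each cell of $\gamma$ is then within distance 10 of an empty or marked cell of $\gamma$. There are thus at least $|\gamma|/21^3$ such cells. Among any set of marked cells, a fraction at least $11^{-3}$ are at mutual distances at least 11, and their $\beta_x$ are independent. Hence

$$|W(\gamma)|\le e^{-\tau|\gamma|},\qquad \tau=231^{-3}\ln(1/\theta).\tag{11}$$

The weights are invariant under lattice translations. They are also invariant under spatial inversion combined with reversal of all signs, because left multiplication by $x\mapsto -x$ preserves $m$ and every relative placement $g^{-1}g'$.

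Each component of the complement of a support is labelled by the common sign of its cells which touch the support. The label of the infinite component is the *type* of $\gamma$. Let $I_\pm(\gamma)$ be the union of the finite components labelled $\pm$, and let $I(\gamma)=I_+(\gamma)\cup I_-(\gamma)$. The *hull* of $\gamma$ is its support together with $I(\gamma)$. A contour is *external* if it lies in the hull of no other.

Summing over external contours and iterating gives the standard identity [18–20]

$$Z^\pm(\Lambda)=\sum_{\{\gamma\}}\prod w(\gamma),\qquad w(\gamma)=W(\gamma)\,\frac{Z^\mp(I_\mp(\gamma))}{Z^\pm(I_\mp(\gamma))}.\tag{12}$$

The sum runs over families of contours of type $\pm$ whose supports neither meet nor touch one another or the complement of $\Lambda$.

The Kotecký-Preiss theorem [25] is used in the following form. Suppose that $|w(\gamma)|\le e^{-(\tau-1)|\gamma|}$, with $\tau$ large. Then the sum (12), restricted to any subset of the contours, equals $\exp\sum_{\mathcal X}\Phi(\mathcal X)$. Here $\mathcal X$ runs over the *clusters* from that subset, that is, finite collections with repetition whose supports have connected union. If $|\mathcal X|$ is the number of cells in this union, then for each cell $x$,

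$$\sum_{\mathcal X\ni x}|\Phi(\mathcal X)|\,e^{|\mathcal X|}\le\eta,\qquad\text{where }\eta\to0\text{ as }\tau\to\infty.\tag{13}$$

**I.3 Stability of both phases.** Let $\partial\Lambda$ be the set of outside cells touching $\Lambda$. The claim is that

$$\bigl|\ln Z^+(\Lambda)-\ln Z^-(\Lambda)\bigr|\le|\partial\Lambda|.\tag{14}$$

Use induction on $n=|\Lambda|$, the empty set being trivial. Throughout the lattice, keep the weights of contours with $|I(\gamma)|<n$, and set the others to zero. This does not change (12) for $\Lambda$. Since $\partial I_\pm(\gamma)$ lies in the support of $\gamma$, the induction hypothesis and (11) give $|w(\gamma)|\le e^{-(\tau-1)|\gamma|}$ for the weights kept.

Put $\phi^\pm=\sum_{\mathcal X\ni0}\Phi(\mathcal X)/|\mathcal X|$, summed over clusters of type $\pm$. Inversion symmetry gives $\phi^+=\phi^-$.

A cluster which meets $\Lambda$ but is not admitted in (12) contains a cell of $\Lambda$ touching its complement. There are at most $26|\partial\Lambda|$ such cells. By (13),
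$$\bigl|\ln Z^\pm(\Lambda)-\phi^\pm|\Lambda|\bigr|\le26\eta\,|\partial\Lambda|.$$
This proves (14) once $52\eta\le1$. Consequently $|w(\gamma)|\le e^{-(\tau-1)|\gamma|}$ for every contour.

**I.4 Proof of Lemma 4.** Put $q=e^{-\tau/2}$, and use induction on $|\Lambda|$ for both signs together. It suffices to treat the sign $+$.

If every cell of $S$ is empty, then $S$ is covered by the hulls of external contours. Fix the family $\Gamma$ of external contours whose hulls meet $S$.

By the induction hypothesis, the weight of $\gamma\in\Gamma$, multiplied by the restricted sum over its interior, has modulus at most
$$|W(\gamma)|\,q^{|S\cap I(\gamma)|}\,Z^+(I_+(\gamma))\,Z^-(I_-(\gamma))=|w(\gamma)|\,q^{|S\cap I(\gamma)|}\,Z^+(I(\gamma)).$$

The other external contours and their interiors are not restricted by $S$. Their sum, multiplied by $\prod_{\Gamma}Z^+(I(\gamma))$, is the sum (12) with certain contours omitted. The omitted contours are those which meet, touch or surround a support in $\Gamma$.

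A cluster containing an omitted contour has a cell within distance $|\mathcal X|$ of one of those supports. By (13), the omission changes $\ln Z^+(\Lambda)$ by at most
$$\sum_{\gamma\in\Gamma}|\gamma|\sum_{k\ge1}(2k+1)^3e^{-k}\eta\;\le\;\sum_{\gamma\in\Gamma}|\gamma|.$$
Since $|S|\le\sum_\Gamma\bigl(|S\cap I(\gamma)|+|\gamma|\bigr)$, it follows that
$$\nu_\Lambda^+(S\text{ empty})\le\sum_\Gamma\prod_{\gamma\in\Gamma}e^{-(\tau-2)|\gamma|}q^{|S\cap I(\gamma)|}\le q^{|S|}\sum_\Gamma\prod_{\gamma\in\Gamma}e^{-(\tau/2-2)|\gamma|}.$$

To bound the last sum, order the cells of $S$. Build $\Gamma$ by repeatedly choosing the contour whose hull contains the first cell not yet covered. At most $C^k$ contours of size $k$ have a given cell in their hull. Each choice therefore contributes a total of at most
$$\sum_{k\ge1}C^ke^{-(\tau/2-2)k}\le1$$
for large $\tau$. The sum over $\Gamma$ is thus at most one. ∎

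## References:

1. J. F. Kenney and U. K. Deiters, "The evolution of multicomponent systems at high pressures: IV. The genesis of optical activity in high-density, abiotic fluids," *Phys. Chem. Chem. Phys.*, 2000, **2**, 3163; arXiv version, 2005.
2. J. Largo, C. Vega, L. G. MacDowell and J. R. Solana, "A computer simulation study of racemic mixtures," *Mol. Phys.*, 2002, **100**, 2397.
3. C. Dressel, T. Reppe, M. Prehm, M. Brautzsch and C. Tschierske, "Chiral self-sorting and amplification in isotropic liquids of achiral molecules," *Nature Chem.*, 2014, **6**, 971.
4. F. Latinwo, F. H. Stillinger and P. G. Debenedetti, "Molecular model for chirality phenomena," *J. Chem. Phys.*, 2016, **145**, 154503.
5. P. M. Piaggi, R. Car, F. H. Stillinger and P. G. Debenedetti, "Critical behavior in a chiral molecular model," arXiv:2306.06746.
6. D. Ruelle, "Existence of a phase transition in a continuous classical system," *Phys. Rev. Lett.*, 1971, **27**, 1040.
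7. B. Widom and J. S. Rowlinson, "New model for the study of liquid-vapor phase transitions," *J. Chem. Phys.*, 1970, **52**, 1670.
8. J. Bricmont, K. Kuroda and J. L. Lebowitz, "The structure of Gibbs states and phase coexistence for non-symmetric continuum Widom Rowlinson models," *Z. Wahrsch. Verw. Gebiete*, 1984, **67**, 121.
9. H.-O. Georgii and O. Häggström, "Phase transition in continuum Potts models," *Commun. Math. Phys.*, 1996, **181**, 507.
10. Q. He, "Unified criteria for crystallization in hard-core lattice systems with applications to polyomino fluids and multi-component mixtures," arXiv:2602.05294.
11. L. Bowen, M. Michelen and W. Perkins, "A phase transition for the hard sphere model on the hyperbolic plane," arXiv:2607.23873.
12. R. O. Davies, "On accessibility of plane sets and differentiation of functions of two real variables," *Proc. Cambridge Philos. Soc.*, 1952, **48**, 215.
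13. K. J. Falconer, "Sets with prescribed projections and Nikodym sets," *Proc. London Math. Soc.*, 1986, **53**, 48.
14. J. A. Haight, "Difference covers which have small k-sums for any k," *Mathematika*, 1973, **20**, 109.
15. I. Z. Ruzsa, "More differences than multiple sums," arXiv:1601.04146.
16. A. Chang, M. Csörnyei, K. Héra and T. Keleti, "Small unions of affine subspaces and skeletons via Baire category," arXiv:1701.01405.
17. J. L. Lebowitz and O. Penrose, "Rigorous treatment of the van der Waals-Maxwell theory of the liquid-vapor transition," *J. Math. Phys.*, 1966, **7**, 98.
18. M. Zahradník, "An alternate version of Pirogov-Sinai theory," *Commun. Math. Phys.*, 1984, **93**, 559.
19. C. Borgs and J. Z. Imbrie, "A unified approach to phase diagrams in field theory and statistical mechanics," *Commun. Math. Phys.*, 1989, **123**, 305.
20. S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems*, Cambridge University Press, 2017, chapters 5 and 7 and appendix B.
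21. J. van den Berg and J. E. Steif, "Percolation and the hard-core lattice gas model," *Stochastic Process. Appl.*, 1994, **49**, 179.
22. T. Kihara, "Virial coefficients and models of molecules in gases," *Rev. Mod. Phys.*, 1953, **25**, 831.
23. L. Lovász, *Large Networks and Graph Limits*, American Mathematical Society, 2012.
24. Á. Timár, "Boundary-connectivity via graph theory," *Proc. Amer. Math. Soc.*, 2013, **141**, 475.
25. R. Kotecký and D. Preiss, "Cluster expansion for abstract polymer models," *Commun. Math. Phys.*, 1986, **103**, 491.
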